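\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\height}{h}
\DeclareMathOperator{\hh}{\hat{h}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\genus}{\mathbf{g}}
\DeclareMathOperator{\Gal}{Gal}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LF}{\mathbb{L}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}

\title{The LeVeque type of values of algebraic functions}
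\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\begin{document}
\hfuzz=4pt

\maketitle

\begin{abstract}
Bilu and Marques proved that an algebraic function of degree~$m$, of genus at least~$2$ and with Galois group~$\SSS_m$ or~$\AAA_m$ maps $\LL$-numbers to $U_m$-numbers. We remove the hypotheses on the function: we determine the class~$U_d$ of $u(\lambda)$ for every non-constant algebraic function~$u$ and every $\LL$-number~$\lambda$, and even for every irrational~$\lambda$ in the larger field~$\LF$ of Marques. This yields a necessary and sufficient condition for $U_m$-values at all $\LL$-numbers. We also show that every non-constant algebraic function of degree~$m$ has a $U_m$-value at Liouville's constant, and we characterize the functions with $U_m$-values at all Liouville numbers.
\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

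We view $\bar\Q$ as a subfield of~$\C$ and write $\height(\cdot)$ for the absolute logarithmic height. Let us say that a sequence $(\beta_n)$ of algebraic numbers \textit{converges rapidly} to a transcendental number~$\kappa$ if the degrees of the~$\beta_n$ are bounded and
$$
\frac{\log|\kappa-\beta_n|}{\height(\beta_n)+1}\to-\infty .
$$
By Northcott's theorem, this forces ${\height(\beta_n)\to\infty}$. When such a sequence exists, the least~$d$ for which it can be made of numbers of degree~$d$ is the \textit{type} of~$\kappa$. The numbers of type~$d$ form the class~$U_d$ of LeVeque~\cite{Le53}, and~$U_1$ is the set of Liouville numbers.

An \textit{algebraic function of degree~$m$} is a holomorphic function~$u$ on an open set ${\DD\subset\C}$ satisfying ${P(z,u(z))=0}$, where the \textit{minimal polynomial} ${P\in\Q[X,Y]}$ is irreducible and ${\deg_YP=m}$. We call~$u$ non-constant if ${\deg_XP\ge1}$. We write $\genus(u)$ for the genus of $\Q(z,u)$, and $\Gal(u)$ for the Galois group of $P(z,Y)$ over $\Q(z)$, acting on the~$m$ roots.

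If~$u$ is non-constant and~$\lambda$ is a Liouville number, then $u(\lambda)$ has type at most~$m$. Bilu and Marques~\cite{BM26} asked when the type equals~$m$. For a real-valued~$u$ of degree ${m>1}$, some restriction on~$\lambda$ is unavoidable, since Baire's theorem produces Liouville numbers~$\lambda$ with ${u(\lambda)\in U_1}$; see~\cite{STW14}. For rational functions with real algebraic coefficients, Marques~\cite{Ma26a} has shown that each of the types $1,\dots,m$ occurs.

\subsection{$\LL$-numbers and the field $\LF$}

Following~\cite{CMT21,BM26}, a real~$\lambda$ is an \textit{$\LL$-number} if there are rational numbers~$\alpha_n$ with ${\height(\alpha_n)\to\infty}$, positive numbers ${v_n\to\infty}$ and a constant~$A_0$ such that
\begin{equation}
\label{ell}
|\lambda-\alpha_n|\le e^{-v_n\height(\alpha_n)},\qquad \height(\alpha_{n+1})\le A_0v_n\height(\alpha_n)\qquad(n\ge0).
\end{equation}
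Examples are Liouville's constant $\sum10^{-n!}$ and all strong Liouville numbers.

Marques~\cite{Ma26b} recently introduced a larger set~$\LF$. In logarithmic notation, a real~$\lambda$ belongs to~$\LF$ if for every ${N>0}$ there is ${A>0}$ such that, for all sufficiently large~$t$, some ${\alpha\in\Q}$ satisfies
\begin{equation}
\label{elf}
\height(\alpha)\le At,\qquad |\lambda-\alpha|\le e^{-N(t+\height(\alpha))}.
\end{equation}
The irrational elements of~$\LF$ are Liouville numbers, and they include the $\LL$-numbers (Lemma~\ref{lgap}). Marques proves that~$\LF$ is a field, and that it consists of the real numbers whose sum with every Liouville number is rational or Liouville.

Bilu and Marques \cite[Theorems~1.3 and~1.2]{BM26} obtain ${u(\lambda)\in U_m}$ for all $\LL$-numbers ${\lambda\in\DD}$ in two cases:
\begin{itemize}
\item
${\genus(u)\ge2}$, and $\Gal(u)$ is~$\SSS_m$ or~$\AAA_m$;
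\item
${u=Q^{1/m}}$, where ${Q\in\Q[z]}$ has at least $5$, $4$ or~$2$ simple zeros, according as the least prime factor of~$m$ is~$2$, is~$3$, or is larger.
\end{itemize}
In both cases they deduce from Faltings' theorem that $P(\alpha,Y)$ is reducible for only finitely many ${\alpha\in\Q}$.

\subsection{Results}

There is an evident way for the type to drop. Suppose that ${\lambda=f(\mu)}$, where ${f\in\Q(z)}$ and~$\mu$ is a Liouville number. Then the type of $u(\lambda)$ is at most the degree of ${u\circ f}$, which may be smaller than~$m$. Our main theorem says that on~$\LF$ there is no other way.

\begin{theorem}
\label{thmain}
Let~$\lambda$ be an $\LL$-number or, more generally, an irrational element of~$\LF$. Let~$u$ be a non-constant algebraic function defined at~$\lambda$, and put ${\kappa:=u(\lambda)}$. Then ${\kappa\in U_d}$, where
\begin{equation}
\label{emain}
d=\min\bigl\{[\Q(\mu,\kappa):\Q(\mu)]\ :\ \text{$\mu$ is a Liouville number and $\lambda\in\Q(\mu)$}\bigr\}.
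\end{equation}
\end{theorem}

For the classical Liouville numbers the type never drops.

\begin{theorem}
\label{thlac}
Let ${\ell=\sum b^{-s_n}}$, where ${b\ge2}$ is an integer and $(s_n)$ is a strictly increasing sequence of positive integers with ${s_{n+1}/s_n\to\infty}$. Then ${u(\ell)\in U_m}$ for every non-constant algebraic function~$u$ of degree~$m$ defined at~$\ell$.
\end{theorem}

For special functions, statements of this kind go back to LeVeque~\cite{Le53}; see also~\cite{CM14,CMT21}. Diophantine exponents of $U_m$-numbers attached to lacunary series are studied in the recent preprint~\cite{WST26}.

Together, the two theorems settle the question of Bilu and Marques for $\LL$-numbers.

\begin{theorem}
\label{thcrit}
Let~$u$ be a non-constant algebraic function of degree~$m$ on~$\DD$, with minimal polynomial~$P$. The following are equivalent.
\begin{enumerate}
\item
${u(\lambda)\in U_m}$ for every $\LL$-number ${\lambda\in\DD}$.
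\item
${u(\lambda)\in U_m}$ for every irrational ${\lambda\in\LF\cap\DD}$.
\item
\label{iirr}
The polynomial $P(f(X),Y)$ is irreducible over $\Q(X)$ for every non-constant ${f\in\Q(X)}$ such that $f(\R)$ meets~$\DD$.
\end{enumerate}
More precisely, on either of the two sets of numbers~$\lambda$, the types of $u(\lambda)$ are exactly the degrees of the germs of ${u\circ f}$ at real points, with~$f$ as in item~\ref{iirr}.
\end{theorem}

Condition~\ref{iirr} involves finitely many checks: by L\"uroth's theorem, one need only factor $P(z,Y)$ over the fields $\Q(t)$ lying between $\Q(z)$ and the splitting field. In particular, we can strengthen both results quoted above.

\begin{corollary}
\label{cogen}
Let~$u$ be an algebraic function of degree~$m$ with ${\genus(u)\ge1}$. If $\Gal(u)$ is doubly transitive, or if~$m$ is prime, then ${u(\lambda)\in U_m}$ for every irrational ${\lambda\in\LF\cap\DD}$.
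\end{corollary}

\begin{corollary}
\label{coroot}
Let ${m>1}$. Let ${Q\in\Q(z)}$ have at least two simple zeros if~$m$ is odd, and at least three if~$m$ is even. Then, for every irrational ${\lambda\in\LF}$, all $m$th roots of $Q(\lambda)$ belong to~$U_m$.
\end{corollary}

The bounds on the genus and on the number of zeros are best possible for every ${m>1}$, and ``doubly transitive'' cannot be weakened to ``primitive''; see Remark~\ref{resharp}.

The main difficulty comes from curves of genus~$1$. For instance, $\sqrt{z^3-2}$ is rational at infinitely many rational points, so no irreducibility theorem can show that it maps~$\LL$ into~$U_2$. We prove instead that rational numbers coming from an elliptic curve cannot converge rapidly to an element of~$\LF$. This rests on a version of Siegel's approximation theorem with a moving target, established in Section~\ref{sell}.

\bigskip

Bilu and Marques also prove that ${z+\gamma}$ has $U_m$-values at \textit{all} Liouville numbers when~$\gamma$ is non-real, of degree~$m$ and with Galois group~$\SSS_m$ \cite[Theorem~1.4]{BM26}. They ask for other functions with this property. We characterize them.

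\begin{theorem}
\label{thall}
Let~$u$ be a non-constant algebraic function of degree~$m$ on~$\DD$, and let ${d\ge1}$. There is a Liouville number ${\lambda\in\DD}$ with $u(\lambda)$ of type at most~$d$ if and only if $u(\tau)$ is algebraic of degree at most~$d$ for infinitely many real ${\tau\in\DD}$.

In particular, $u$ has $U_m$-values at all Liouville numbers in~$\DD$ if and only if it takes only finitely many algebraic values of degree less than~$m$ on ${\DD\cap\R}$.
\end{theorem}

\begin{corollary}
\label{coall}
Let ${m>1}$.
\begin{enumerate}
\item
Let~$\gamma$ be algebraic of degree~$m$. Then ${\lambda+\gamma\in U_m}$ for all Liouville numbers~$\lambda$ if and only if no algebraic number of smaller degree has imaginary part $\im\gamma$. This holds when~$\gamma$ is non-real and either its Galois group is doubly transitive or~$m$ is prime.
\item
Let~$u$ be an algebraic function of degree~$m$ on a disc with real center, and put ${\bar u(z):=\overline{u(\bar z)}}$. Assume that ${z\in\Q(u,\bar u)}$, that $\Gal(u)$ is primitive, and that ${\genus(u)\ge2(m-1)^3}$. Then~$u$ has $U_m$-values at all Liouville numbers in the disc.
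\end{enumerate}
\end{corollary}

The condition ${z\in\Q(u,\bar u)}$ holds, for example, whenever ${u\ne\bar u}$ and ${u^m+zu\in\Q(z)}$.

\section{Preliminaries}

We write $X,Y$ for indeterminates and~$z$ for the complex variable. Curves denoted by~$\CC$ are smooth, projective and irreducible over their ground field. We freely delete finitely many terms from a sequence.

\subsection{Heights}

The following facts are standard; see~\cite{BG06}. Distinct algebraic numbers $\beta,\beta'$ of degrees $d,d'$ satisfy Liouville's inequality
\begin{equation}
\label{eli}
\log|\beta-\beta'|\ge-dd'(\height(\beta)+\height(\beta')+\log2).
\end{equation}
For a fixed algebraic function~$u$, a fixed non-constant ${f\in\Q(z)}$ and a variable algebraic number~$\alpha$, we have
\begin{equation}
\label{eheights}
\height(u(\alpha))\ll\height(\alpha)+1,\qquad \height(f(\alpha))=(\deg f)\height(\alpha)+O(1).
\end{equation}
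Here $\deg f$ is the degree of~$f$ as a self-map of~$\PP^1$. It follows that~$f$ maps $\LL$-numbers to $\LL$-numbers: in~\eqref{ell}, replace~$\alpha_n$ by $f(\alpha_n)$ and~$v_n$ by ${v_n/(2\deg f)}$, and enlarge~$A_0$.

\subsection{Rapid convergence}

Let~$\lambda$ be transcendental. The zeros, poles and branch points of a non-zero algebraic function are algebraic. Hence evaluation at~$\lambda$ identifies the field of germs of algebraic functions at~$\lambda$ with the algebraic closure of $\Q(\lambda)$ in~$\C$. Non-constant germs correspond to transcendental numbers.

\begin{lemma}
\label{ltrans}
Let~$u$ be a non-constant algebraic function defined at a transcendental number~$\lambda$. The sequences converging rapidly to $u(\lambda)$ are, up to finitely many terms, the images under~$u$ of the sequences converging rapidly to~$\lambda$. In particular, if~$\lambda$ is a Liouville number, then the type of $u(\lambda)$ is at most the degree of~$u$.
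\end{lemma}

\begin{proof}
The function~$u$ is Lipschitz near~$\lambda$, multiplies degrees by at most a constant, and satisfies~\eqref{eheights}. So it preserves rapid convergence. Since ${u'(\lambda)\ne0}$, it has a local inverse. This inverse is algebraic, and the same argument applies to it.
\end{proof}

The next lemma is a variant of the gap principle of \cite{Le53} and \cite[Theorem~3.1]{BMM26}.

\begin{lemma}
\label{lgap}
\begin{enumerate}
\item
An $\LL$-number belongs to~$\LF$, and the numbers~$\alpha$ in~\eqref{elf} can be chosen among the~$\alpha_n$ of~\eqref{ell}.
\item
Let ${\lambda\in\LF}$ be irrational, and let ${\Sigma\subseteq\Q}$ be a set in which the numbers~$\alpha$ in~\eqref{elf} can always be chosen. If $(\beta_n)$ converges rapidly to~$\lambda$, then ${\beta_n\in\Sigma}$ for all large~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given~$N$ and a large~$t$, let~$n$ be the first index with ${v_n\height(\alpha_n)\ge2Nt}$. Then~$n$ is large, so ${v_n\ge2N}$ and ${v_n\height(\alpha_n)\ge N(t+\height(\alpha_n))}$. Moreover, ${\height(\alpha_n)\le A_0v_{n-1}\height(\alpha_{n-1})\le2A_0Nt}$. This proves the first assertion.

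For the second, let~$D$ bound the degrees of the~$\beta_n$. Take ${\alpha\in\Sigma}$ satisfying~\eqref{elf} with ${N=2D}$ and ${t=\height(\beta_n)}$. Since ${\height(\alpha)\le At}$, rapid convergence gives ${|\beta_n-\alpha|\le2e^{-2D(\height(\beta_n)+\height(\alpha))}}$ for large~$n$. By~\eqref{eli}, this implies ${\beta_n=\alpha}$ for large~$n$.
\end{proof}

\section{Siegel's theorem with a moving target}
\label{sell}

No Liouville numbers occur in this section, and its notation is local to it. Let~$E$ be the elliptic curve ${y^2=x^3+ax+b}$, with ${a,b\in\Z}$. Normalize the N\'eron--Tate height by ${\hh=\height\circ x+O(1)}$. For distinct ${R,S\in E(\C)}$, the number ${|x(R-S)|}$ is large precisely when~$R$ is close to~$S$.

\begin{theorem}
\label{thsiegel}
For every integer ${D\ge1}$ there is ${C=C(D)>0}$ with the following property. Let ${\eps>0}$. Then for all ${R\in E(\Q)}$ and all ${S\in E(\bar\Q)\smallsetminus\{R\}}$ of degree at most~$D$ we have
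$$
\log|x(R-S)|\le C\hh(S)+\eps\hh(R)+O(1),
$$
where the implied constant depends only on $E$, $D$ and~$\eps$.
\end{theorem}

For a fixed~$S$ this is Siegel's theorem \cite[Theorem~IX.3.1]{Si09}, and, as there, the implied constant is ineffective. It will be essential that~$C$ does not depend on~$\eps$.

The proof uses the method of Vojta~\cite{Vo91} and Faltings~\cite{Fa91}. We reduce the non-vanishing to Roth's lemma by taking a norm, as Bombieri does in~\cite{Bo90}, and we average over conjugates in the spirit of Wirsing~\cite{Wi71}. Roth's lemma is needed in the following form \cite[Lemma~6.3.7]{BG06}.

\begin{proposition}[Roth]
\label{prroth}
Let ${G\in\bar\Q[X_1,\dots,X_r]}$ be non-zero, of degree at most~$d_i$ in~$X_i$, where ${d_i\ge1}$. Let ${\xi_1,\dots,\xi_r\in\bar\Q}$ and ${0<\sigma\le1/2}$. Assume that ${d_{i+1}\le\sigma d_i}$ for ${i<r}$, and that ${\sigma d_i\height(\xi_i)\ge\height(G)+4rd_1}$ for all~$i$. Then the Taylor expansion of~$G$ at $(\xi_1,\dots,\xi_r)$ has a non-zero term whose exponents satisfy ${\sum j_i/d_i\le2r\sigma^{1/2^{r-1}}}$.
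\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thsiegel}]
Put
$$
\theta:=\tfrac12\,80^{-2D},\qquad C:=4D/\theta .
$$
Suppose that the assertion fails for some~$\eps$.

\paragraph{Choice of points.}
There is a sequence of pairs $(R,S)$ along which, with ${W:=R-S}$,
$$
\log|x(W)|-C\hh(S)-\eps\hh(R)\to+\infty .
$$
Write ${H:=\hh(W)}$. Since ${\log|x(W)|\le DH+O(1)}$, we have ${H\to\infty}$, and the ratios $\hh(S)/H$ and $\hh(R)/H$ are bounded. The space ${E(\Q)\otimes\R}$ is Euclidean of finite dimension. Passing to a subsequence, we may therefore assume that $R/\sqrt H$ converges in this space, and that
$$
\log|x(W)|/H\to\nu,\qquad \hh(S)/H\to\delta .
$$
Using ${H\le2\hh(R)+2\hh(S)}$ for the first inequality below, we obtain
\begin{equation}
\label{enu}
\nu>0,\qquad C\delta\le\nu\le D .
\end{equation}
In particular, ${\delta<1}$. We shall prove that ${\nu\le C\delta/2}$, which contradicts~\eqref{enu}.

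Fix an integer ${r\ge2}$. Select terms $W_1,\dots,W_r$ of our sequence, of heights $H_1,\dots,H_r$, and let the selection vary so that ${H_1\to\infty}$ and ${H_{i+1}/H_i\to\infty}$. The symbols $o(\cdot)$ refer to this limit. Implied constants may depend on $E$, $D$ and~$r$. Put ${T:=H_r^2}$ and ${s_i:=\lfloor\sqrt{T/H_i}\rfloor}$. Then
\begin{equation}
\label{esi}
s_r\to\infty,\qquad s_{i+1}=o(s_i),\qquad s_i^2H_i=(1+o(1))T,\qquad s_1^2=o(T).
\end{equation}
Write ${W_i=R_i-S_i}$. The vectors $s_iR_i/\sqrt T$ have a common limit, and ${\hh(s_iS_i)=(\delta+o(1))T}$. Hence ${\hh(s_iW_i-s_{i+1}W_{i+1})\le(4\delta+o(1))T}$, and the parallelogram law gives
\begin{equation}
\label{esum}
\hh(s_iW_i+s_{i+1}W_{i+1})\ge(4-4\delta+o(1))T\qquad(1\le i<r).
\end{equation}

\paragraph{Auxiliary functions.}
The ring ${\RR:=\Z[x,y]}$ of functions on~$E$ has the $\Z$-basis $x^k$, $x^ky$ $(k\ge0)$. Define the degree as half the order of the pole at the origin, so that ${\deg x=1}$ and ${\deg y=3/2}$. There is exactly one basis element of each degree $0,1,\frac32,2,\dots$, and so there are~$2d$ of degree at most~$d$, for any integer ${d\ge1}$.

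We regard $\RR^{\otimes r}$ as a ring of functions of ${(Z_1,\dots,Z_r)\in E^r}$, and write ${x_i=x(Z_i)}$, ${y_i=y(Z_i)}$. By a \textit{monomial} we mean a product of~$r$ basis elements, one in each variable. Coefficients will refer to the basis of monomials.

Let~$\psi_s$ be the $s$th division polynomial, and write ${x(sZ)=\phi_s/\psi_s^2}$. The products of~$\psi_s^4$ with $1$, $x(sZ)$, $x(sZ)^2$ and $2y(sZ)$ are $\psi_s^4$, $\phi_s\psi_s^2$, $\phi_s^2$ and~$\psi_{2s}$. These lie in~$\RR$, have degree at most $2s^2$, and have coefficients of size $e^{O(s^2)}$; see \cite[Chapter~II]{La78}. For ${Z=(x,y)}$ and ${Z'=(x',y')}$ the addition law gives
\begin{align*}
(x-x')^2\,x(Z\pm Z')&=(x+x')(xx'+a)+2b\mp2yy',\\
(x-x')^2\,x(Z+Z')\,x(Z-Z')&=(xx'-a)^2-4b(x+x').
\end{align*}
For ${1\le i<r}$ put
\begin{gather*}
f_i:=x(s_iZ_i+s_{i+1}Z_{i+1}),\qquad g_i:=x(s_iZ_i-s_{i+1}Z_{i+1}),\\
V_i:=2\psi_{s_i}(Z_i)^4\psi_{s_{i+1}}(Z_{i+1})^4\bigl(x(s_iZ_i)-x(s_{i+1}Z_{i+1})\bigr)^2 .
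\end{gather*}
By the preceding formulas, $V_i$, $V_if_i$, $V_ig_i$ and $V_if_ig_i$ belong to $\RR^{\otimes r}$. They have degree at most $2s_i^2$ in~$Z_i$ and at most $2s_{i+1}^2$ in~$Z_{i+1}$, and coefficients of size $e^{O(s_1^2)}$. Each function $V_i^rf_i^kg_i^l$ with ${0\le k,l\le r}$ is a product of~$r$ of them.

Consider
$$
F:=\sum_{\mathbf k,\mathbf l}c_{\mathbf k,\mathbf l}\prod_{i=1}^rx_i^{k_i}\prod_{i=1}^{r-1}V_i^rg_i^{l_i}\qquad(0\le k_i<s_i^2,\quad 0\le l_i<r),
$$
with ${N:=r^{r-1}\prod s_i^2}$ unknown integers $c_{\mathbf k,\mathbf l}$, and set
$$
F_J:=F\prod_{i\in J}f_i^r\qquad(J\subseteq\{1,\dots,r-1\}).
$$
Every~$F_J$ lies in $\RR^{\otimes r}$ and has degree at most ${d_i:=(4r+1)s_i^2}$ in~$Z_i$.

The~$N$ functions in the definition of~$F$ are linearly independent. To see this, let~$L$ be the field of complex rational functions of $Z_2,\dots,Z_r$. The function~$g_1$ is transcendental over~$L$. It is invariant under the translations of~$Z_1$ by the $s_1^2$ points of order dividing~$s_1$, while the translates of~$x_1$ are distinct. So~$x_1$ has degree at least~$s_1^2$ over $L(g_1)$, and the products $x_1^{k_1}g_1^{l_1}$ are linearly independent over~$L$. Now repeat the argument with $Z_2,Z_3,\dots$

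Call a monomial of degrees ${e_i\le d_i}$ \textit{heavy} if ${e_i>(1-\theta)d_i}$ for at least $r/(2D)$ indices~$i$. In the $i$th variable, at most ${2\theta d_i+1\le2\theta\cdot2d_i}$ basis elements have degree in ${((1-\theta)d_i,d_i]}$. Hence the number of heavy monomials is at most
$$
2^r(2\theta)^{r/(2D)}\prod 2d_i\le2^r\,80^{-r}(10r)^r\prod s_i^2=4^{-r}rN .
$$
We require that no heavy monomial occur in any of the $2^{r-1}$ functions~$F_J$. This is a system of at most $N/2$ linear equations in the $c_{\mathbf k,\mathbf l}$, with integer coefficients of size $e^{O(s_1^2)}$. By Siegel's lemma it has a non-zero integer solution of size $e^{O(s_1^2)}$. Fix one. Then ${F\ne0}$, and the coefficients of all the~$F_J$ have size ${e^{O(s_1^2)}=e^{o(T)}}$.

\paragraph{A lower bound.}
The~$W_i$ are not torsion points, so ${t_i:=x_i-x(W_i)}$ are local coordinates at ${\mathbf W:=(W_1,\dots,W_r)}$. Let~$G$ be the product of the~$2^r$ functions obtained from~$F$ by the substitutions ${y_i\mapsto\pm y_i}$. It is a non-zero element of $\Z[x_1,\dots,x_r]$, of degree at most $2^rd_i$ in~$x_i$ and of height $o(T)$. By~\eqref{esi}, Proposition~\ref{prroth} applies to~$G$ and the numbers $x(W_i)$, with ${\sigma=o(1)}$.

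Since~$F$ divides~$G$ in the local ring at~$\mathbf W$, the expansion of~$F$ also contains a term $t_1^{j_1}\cdots t_r^{j_r}$ with ${\sum j_i/d_i=o(1)}$. Choose one for which this sum is least. Then
\begin{equation}
\label{eji}
j_i=o(s_i^2),\qquad j_iH_i=o(T).
\end{equation}
Let~$\xi_J$ be the coefficient of $t_1^{j_1}\cdots t_r^{j_r}$ in~$F_J$. The functions~$f_i$ are regular at~$\mathbf W$, by~\eqref{esum}. So minimality gives
$$
\xi_J=\xi_\varnothing\prod_{i\in J}f_i(\mathbf W)^r,\qquad\xi_\varnothing\ne0 .
$$
Again by~\eqref{esum}, the projective point ${\xi:=(\xi_J)_J}$ satisfies
\begin{equation}
\label{elower}
\height(\xi)=r\sum_{i=1}^{r-1}\height(f_i(\mathbf W))\ge4r(r-1)(1-\delta+o(1))T .
\end{equation}

\paragraph{An upper bound.}
Let ${K:=\Q(W_1,\dots,W_r)}$. For a place~$v$ of~$K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value. Sums over~$v$ carry the weights ${[K_v:\Q_v]/[K:\Q]}$. Put
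$$
M_{i,v}:=\max\{1,|x(W_i)|_v\},\qquad \Lambda_{i,v}:=M_{i,v}^2\max\{1,|2y(W_i)|_v^{-2}\}.
$$
Then ${\sum_v\log M_{i,v}=H_i+O(1)}$ and ${\sum_v\log\Lambda_{i,v}=O(H_i)}$. Near~$W_i$ we have
$$
y_i=y(W_i)\sqrt{1+4w},\qquad w=\frac{(3x(W_i)^2+a)t_i+3x(W_i)t_i^2+t_i^3}{4y(W_i)^2},
$$
and ${\sqrt{1+4w}\in\Z[[w]]}$. Thus, for finite~$v$, the coefficient of~$t_i^j$ in a basis element of degree~$e_i$ is at most $M_{i,v}^{e_i}\Lambda_{i,v}^j$ in absolute value. For infinite~$v$ the same holds up to a factor $\exp O(e_i+j)$, by Cauchy's inequality on the circle ${|t_i|=c/\Lambda_{i,v}}$ with a small ${c=c(E)>0}$. In view of~\eqref{eji} and the size of the coefficients of the~$F_J$, we get
\begin{equation}
\label{emax}
\height(\xi)\le\sum_v\ \max_{(e_i)}\ \sum_{i=1}^re_i\log M_{i,v}+o(T),
\end{equation}
where $(e_i)$ runs over the degrees ${e_i\le d_i}$ of the monomials that are not heavy.

Replacing each~$e_i$ by~$d_i$ would give the bound ${r(4r+1)(1+o(1))T}$. We gain at the infinite places, whose contribution is an average over the embeddings ${\iota:K\to\C}$. Let $n(\iota)$ be the number of indices~$i$ with ${\iota(W_i)=W_i}$. For a monomial that is not heavy, at least ${n(\iota)-r/(2D)}$ of these indices satisfy ${e_i\le(1-\theta)d_i}$. Each of them saves at least
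$$
\theta d_i\log|x(W_i)|=\theta(4r+1)(\nu+o(1))T .
$$
Since~$W_i$ has degree at most~$D$, the average of $n(\iota)$ is at least $r/D$. Therefore~\eqref{emax} yields
$$
\height(\xi)\le r(4r+1)\Bigl(1-\frac{\theta\nu}{2D}+o(1)\Bigr)T .
$$

Comparing this with~\eqref{elower}, we find
$$
4(r-1)(1-\delta)\le(4r+1)\Bigl(1-\frac{\theta\nu}{2D}\Bigr).
$$
The numbers $\theta,\nu,\delta$ do not depend on~$r$. Letting ${r\to\infty}$, we obtain ${\nu\le2D\delta/\theta=C\delta/2}$, as wanted.
\end{proof}

\section{Proof of Theorem~\ref{thmain}}

We first show that only one curve can supply rapid approximations to an element of~$\LF$.

\begin{proposition}
\label{prline}
Let ${\lambda\in\LF}$ be irrational. Let~$\CC$ be a curve over~$\Q$, and let ${f\in\Q(\CC)}$ be non-constant. If there are points ${R_n\in\CC(\Q)}$ such that $f(R_n)$ converges rapidly to~$\lambda$, then~$\CC$ is isomorphic to~$\PP^1$ over~$\Q$.
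\end{proposition}

\begin{proof}
The set $\CC(\Q)$ is infinite. So~$\CC$ is geometrically irreducible and, by Faltings' theorem~\cite{Fa83}, of genus at most~$1$. It remains to exclude the case where~$\CC$ is an elliptic curve~$E$, which we write as in Section~\ref{sell}.

Put ${\alpha_n:=f(R_n)}$. The transcendental number~$\lambda$ is not a branch point of~$f$. Passing to a subsequence, we have ${R_n=\varphi(\alpha_n)}$ for a single holomorphic local inverse~$\varphi$ of~$f$ near~$\lambda$. For rational~$\alpha$ near~$\lambda$, the point $\varphi(\alpha)$ has degree at most ${D:=\deg f}$. By~\eqref{eheights}, it satisfies ${\hh(\varphi(\alpha))\le c(\height(\alpha)+1)}$ with a constant ${c>0}$.

Let ${C=C(D)}$ be as in Theorem~\ref{thsiegel}. Put ${N:=Cc}$, and let~$A$ correspond to~$N$ in~\eqref{elf}. For large~$n$, apply~\eqref{elf} with ${t=\height(\alpha_n)/(2A)}$. The resulting~$\alpha$ has height at most $\height(\alpha_n)/2$, so ${\alpha\ne\alpha_n}$. Rapid convergence gives
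$$
|\alpha_n-\alpha|\le2e^{-N(t+\height(\alpha))}.
$$
Since~$\varphi$ is Lipschitz and~$x$ has a double pole at the origin,
$$
\log|x(R_n-\varphi(\alpha))|\ge\frac NA\height(\alpha_n)+2N\height(\alpha)-O(1).
$$
On the other hand, Theorem~\ref{thsiegel} with ${\eps=N/(2Ac)}$ gives
$$
\log|x(R_n-\varphi(\alpha))|\le\frac N{2A}\height(\alpha_n)+N\height(\alpha)+O(1).
$$
These inequalities contradict each other as ${\height(\alpha_n)\to\infty}$.
\end{proof}

We can now prove Theorem~\ref{thmain}. Let~$d$ be the type of~$\kappa$. If~$\mu$ is a Liouville number with ${\lambda\in\Q(\mu)}$, then~$\kappa$ is the value at~$\mu$ of a non-constant algebraic function of degree ${[\Q(\mu,\kappa):\Q(\mu)]}$. By Lemma~\ref{ltrans}, $d$ does not exceed the minimum in~\eqref{emain}. We must find a~$\mu$ for which this degree is~$d$.

Take a sequence of numbers of degree~$d$ converging rapidly to~$\kappa$. By Lemma~\ref{ltrans} it has the form $(u(\alpha_n))$, where $(\alpha_n)$ converges rapidly to~$\lambda$. By Lemma~\ref{lgap} we may assume that all~$\alpha_n$ are rational.

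Choose a disc~$\OO$ around~$\lambda$ on which the roots ${u_1=u,u_2,\dots,u_m}$ of $P(z,Y)$ are holomorphic and take pairwise distinct values at every point. Then ${M:=\Q(z,u_1,\dots,u_m)}$ is a field of meromorphic functions on~$\OO$, Galois over $\Q(z)$. Evaluation at~$\alpha_n$ defines a place of~$M$, unramified over $\Q(z)$. Passing to a subsequence, we may assume that all these places have the same decomposition group~$\Delta$. Put ${F:=M^\Delta}$.

The group~$\Delta$ maps onto the Galois group of the residue field over~$\Q$. So the conjugates of $u(\alpha_n)$ are the numbers $(\sigma u)(\alpha_n)$ with ${\sigma\in\Delta}$. As the $u_i(\alpha_n)$ are distinct, we obtain
\begin{equation}
\label{edeg}
[F(u):F]=[\Q(u(\alpha_n)):\Q]=d .
\end{equation}

The restrictions of our places to the decomposition field~$F$ have residue field~$\Q$. In other words, they are rational points of the curve with function field~$F$, and~$z$ takes the values~$\alpha_n$ at these points. Proposition~\ref{prline} shows that ${F=\Q(w)}$ for some non-constant algebraic function~$w$. The numbers $w(\alpha_n)$ are rational, and they converge rapidly to ${\mu:=w(\lambda)}$. Hence~$\mu$ is a Liouville number. Evaluating at~$\lambda$, we find ${\lambda\in\Q(\mu)}$ and, by~\eqref{edeg}, ${[\Q(\mu,\kappa):\Q(\mu)]=d}$. \qed

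\section{Proof of Theorem~\ref{thlac}}

We use the Subspace Theorem of Schmidt and Schlickewei \cite[Theorem~7.2.2]{BG06} in the following case. Its use for proving that a sequence avoids the values of rational functions goes back to Corvaja and Zannier~\cite{CZ98}.

\begin{theorem}
\label{thsub}
Let~$\Pi$ be a finite set of primes. For ${p\in\Pi}$, let $L_p,L_p'$ be polynomials of degree~$1$ in $X,Y$ with algebraic coefficients in~$\Q_p$, such that $1,L_p,L_p'$ are linearly independent. Then the points ${(x,y)\in\Z^2}$ with
$$
|xy|\prod_{p\in\Pi}|L_p(x,y)L_p'(x,y)|_p\le\max\{1,|x|,|y|\}^{-1/2}
$$
lie on finitely many lines.
\end{theorem}

Let ${\alpha_n:=\sum_{i\le n}b^{-s_i}}$. In lowest terms ${\alpha_n=a_n/b^{s_n}}$, where
\begin{equation}
\label{ean}
a_n=1+b^{s_n}\alpha_{n-1}\equiv1\pmod{b^{s_n-s_{n-1}}}.
\end{equation}
Thus ${\height(\alpha_n)=s_n\log b}$, and~$\ell$ satisfies~\eqref{ell} with ${v_n=(s_{n+1}-1)/s_n}$ and ${A_0=2}$.

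\begin{proposition}
\label{prlac}
If ${f\in\Q(z)}$ has degree ${k\ge2}$, then $f(\Q)$ contains only finitely many~$\alpha_n$.
\end{proposition}

\begin{proof}
Write ${f(X/Y)=F(X,Y)/G(X,Y)}$ with coprime forms ${F,G\in\Z[X,Y]}$ of degree~$k$. Suppose that ${\alpha_n=f(x_n/y_n)}$, with coprime integers $x_n,y_n$, for~$n$ in an infinite set. We shall shrink this set several times. The greatest common divisor of $F(x_n,y_n)$ and $G(x_n,y_n)$ divides the resultant of~$F$ and~$G$. So we may assume that
\begin{equation}
\label{efg}
F(x_n,y_n)=ca_n,\qquad G(x_n,y_n)=cb^{s_n}
\end{equation}
with a fixed integer ${c\ne0}$. By~\eqref{eheights}, ${H_n:=\max\{|x_n|,|y_n|\}\asymp b^{s_n/k}}$.

Let~$p$ be a prime factor of~$b$. We may assume that $(x_n,y_n)$ tends to a point ${(\xi,\eta)\in\Z_p^2}$. Then ${F(\xi,\eta)=c}$ and ${G(\xi,\eta)=0}$, so~$\xi$ and~$\eta$ are algebraic. Put
$$
L_p:=\eta X-\xi Y,\qquad L_p':=F_X(\xi,\eta)(X-\xi)+F_Y(\xi,\eta)(Y-\eta).
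$$
By Euler's identity, the determinant of their linear parts is ${kc\ne0}$. Hence $L_p,L_p'$ are affine coordinates centered at $(\xi,\eta)$.

We have ${G=L_p^eG_1}$, where ${1\le e\le k}$ and ${G_1(\xi,\eta)\ne0}$. Also, ${F-c-L_p'}$ is a polynomial in $L_p,L_p'$ without terms of degree less than~$2$. Both coordinates tend to~$0$ along our points. So~\eqref{ean} and~\eqref{efg} give
\begin{align*}
|L_p(x_n,y_n)|_p&\ll|b|_p^{s_n/k},\\
|L_p'(x_n,y_n)|_p&\ll\max\bigl\{|b|_p^{s_n-s_{n-1}},|b|_p^{2s_n/k}\bigr\}\le|b|_p^{2s_n/k-s_{n-1}},
\end{align*}
where the last step uses ${k\ge2}$. Consequently,
$$
|x_ny_n|\prod_{p\mid b}|L_p(x_n,y_n)L_p'(x_n,y_n)|_p\ll b^{-s_n/k+s_{n-1}}=H_n^{-1+o(1)} .
$$
By Theorem~\ref{thsub}, infinitely many of the points $(x_n,y_n)$ lie on one rational line. The restriction of ${(F-c)/G}$ to this line takes the distinct values~$\alpha_{n-1}$ at these points, so it is non-constant. Now~\eqref{eheights} gives ${\height(\alpha_{n-1})\ge\log H_n-O(1)}$, that is, ${s_{n-1}\ge s_n/k-O(1)}$. This contradicts ${s_n/s_{n-1}\to\infty}$.
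\end{proof}

To prove Theorem~\ref{thlac}, suppose that ${\ell=f(\mu)}$ with ${f\in\Q(z)}$ and a Liouville number~$\mu$. By Lemma~\ref{ltrans}, some sequence in $f(\Q)$ converges rapidly to~$\ell$. By Lemma~\ref{lgap}, its terms are eventually among the~$\alpha_n$. Proposition~\ref{prlac} then gives ${\deg f=1}$, so ${\Q(\mu)=\Q(\ell)}$. Hence the minimum in~\eqref{emain} is~$m$. \qed

\section{Proof of Theorem~\ref{thcrit} and of its corollaries}

Let ${\lambda\in\LF\cap\DD}$ be irrational. By Theorem~\ref{thmain}, the type of $u(\lambda)$ is the degree of the germ of ${u\circ f}$ at a real point~$\mu$ with ${f(\mu)=\lambda}$, for some non-constant ${f\in\Q(z)}$.

Conversely, suppose that ${u\circ f}$ has degree~$d$ on a disc with real center. Let~$\ell$ be Liouville's constant, and choose ${\alpha\in\Q}$ with ${\ell+\alpha}$ in this disc. Then ${\lambda:=f(\ell+\alpha)}$ is an $\LL$-number in~$\DD$. Theorem~\ref{thlac}, applied to ${u(f(z+\alpha))}$, shows that ${u(\lambda)\in U_d}$.

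This proves the last assertion of Theorem~\ref{thcrit}. A germ of ${u\circ f}$ is a root of $P(f(z),Y)$, so it has degree~$m$ exactly when this polynomial is irreducible. The equivalences follow. \qed

\bigskip

For Corollary~\ref{cogen} we need a familiar fact about a transitive group ${G\le\SSS_m}$, where ${m>1}$:
\begin{equation}
\label{eirr}
\parbox{0.8\textwidth}{if~$G$ is doubly transitive or~$m$ is prime, then the $G$-module~$\Q^m$ is the sum of the constant vectors and an irreducible module of dimension ${m-1}$.}
\end{equation}
In the prime case this holds because~$G$ contains an $m$-cycle and the $m$th cyclotomic polynomial is irreducible. Genus comparisons for these two classes of groups were applied to Hilbert's irreducibility theorem by M\"uller~\cite{Mu99,Mu02}. In particular, he proved in~\cite{Mu02} that there are only finitely many reducible rational specializations when the group is doubly transitive and the genus is at least~$2$.

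\begin{proof}[Proof of Corollary~\ref{cogen}]
Since ${\genus(u)\ge1}$, the field $\Q(z,u)$ has a non-zero regular differential. Let $\omega_1,\dots,\omega_m$ be its conjugates in the splitting field, corresponding to the roots $u_1,\dots,u_m$. The vectors ${(c_i)\in\Q^m}$ with ${\sum c_i\omega_i=0}$ form a proper $\Gal(u)$-submodule. It contains the constant vectors, because $\Q(z)$ has no non-zero regular differential. By~\eqref{eirr}, it contains nothing else.

Suppose that $P(z,Y)$ has a proper factor over a field ${\Q(t)\supseteq\Q(z)}$. The sum of the~$\omega_i$ over the roots of this factor descends to a regular differential of $\Q(t)$, and so vanishes. This is a non-constant relation, which is impossible. Hence condition~\ref{iirr} of Theorem~\ref{thcrit} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coroot}]
It suffices to show that ${Y^m-Q(f(X))}$ is irreducible over $\C(X)$ for every non-constant~$f$. Otherwise, by the criterion for binomials \cite[Chapter~VI, Theorem~9.1]{La02}, $Q(f(X))$ is a $p$th power in $\C(X)$ for some prime ${p\mid m}$. Then the curve ${Y^p=Q(X)}$ has genus~$0$. By the Riemann--Hurwitz formula, there are exactly two points of~$\PP^1$ at which the order of~$Q$ is not divisible by~$p$.

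For even~$m$ this contradicts the existence of three simple zeros. For odd~$m$ these two points must be simple zeros. Since the orders of~$Q$ add up to~$0$, we get ${p\mid2}$, again a contradiction.
\end{proof}

\begin{remark}
\label{resharp}
\upshape
The following examples violate condition~\ref{iirr} of Theorem~\ref{thcrit}.

For $z^{1/m}$, with one simple zero, take ${f=X^m}$. For ${(z^2-1)^{1/m}}$ with even~$m$, which has two simple zeros, take ${f=(X+X^{-1})/2}$. A real branch of ${u^m-u=z}$ has genus~$0$ and Galois group~$\SSS_m$; here take ${f=X^m-X}$.

Finally, let ${k\ge5}$ be odd, and let~$u$ be the sum of two distinct roots of ${Y^k-Y-z}$. Its Galois group is~$\SSS_k$ acting on unordered pairs, which is primitive. The inertia groups are generated by ${k-1}$ transpositions and one $k$-cycle, and the Riemann--Hurwitz formula gives ${\genus(u)=(k-3)^2/4}$. Although the genus is arbitrarily large, condition~\ref{iirr} fails for ${f=X^k-X}$, because $\SSS_{k-1}$ is intransitive on pairs.
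\end{remark}

\section{Proof of Theorem~\ref{thall}}

Let~$\CC$ be a geometrically irreducible curve over a number field~$k$. For ${y\in\CC(\bar\Q)}$, let~$\dd_y$ be the sum of the conjugates of~$y$ over~$k$. The following consequence of Faltings' theorem on subvarieties of abelian varieties~\cite{Fa94} is \cite[Theorem~4.2]{BELOV19}.

\begin{theorem}
\label{thiso}
For all but finitely many ${y\in\CC(\bar\Q)}$, either ${h^0(\dd_y)\ge2}$, or the Jacobian of~$\CC$ has an abelian subvariety~$B$ over~$k$, with $B(k)$ infinite, such that every class in ${[\dd_y]+B}$ is effective.
\end{theorem}

We draw two conclusions from it. The first is well known; see Frey~\cite{Fr94}.

\begin{lemma}
\label{larc}
Assume that ${k\subset\R}$. All but finitely many ${y\in\CC(\bar\Q)}$ have the following properties.
\begin{enumerate}
\item
${h^0(2\dd_y)\ge2}$.
\item
If~$y$ is real, then every neighborhood of~$y$ in $\CC(\R)$ contains an arc in which the points of degree at most ${[k(y):k]}$ over~$k$ are dense.
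\end{enumerate}
\end{lemma}

\begin{proof}
Put ${j:=[k(y):k]}$. If ${h^0(\dd_y)\ge2}$, then the first property is clear. In this case there is a non-constant ${g\in k(\CC)}$ of degree at most~$j$. The real points where~$g$ is rational have degree at most~$j$ and are dense in $\CC(\R)$.

So assume that ${h^0(\dd_y)=1}$, and let~$B$ be as in Theorem~\ref{thiso}. For ${a\in B(\C)}$, let $\dd(a)$ be an effective divisor in the class ${[\dd_y]+a}$. The divisors ${\dd(a)+\dd(-a)}$ are equivalent to $2\dd_y$, and there are infinitely many of them. This gives the first property.

For~$a$ near~$0$ the divisor $\dd(a)$ is unique, by semicontinuity. Hence it is continuous in~$a$, real for ${a\in B(\R)}$, and defined over~$k$ for ${a\in B(k)}$. Since~$y$ is a simple point of~$\dd_y$, the divisor $\dd(a)$ has a unique point $y(a)$ near~$y$. This point is real if~$y$ and~$a$ are, and it has degree at most~$j$ if ${a\in B(k)}$.

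The closure of $B(k)$ in $B(\R)$ is a compact Lie group of positive dimension. Let~$\Omega$ be a small connected open neighborhood of~$0$ in this group. For non-zero ${a\in\Omega\cap B(k)}$ we have ${y(a)\ne y}$, because~$\dd_y$ is the only effective $k$-rational divisor of degree~$j$ containing~$y$. Thus $y(\Omega)$ is connected and is not a point, so it contains an arc. The set ${y(\Omega\cap B(k))}$ is dense in $y(\Omega)$.
\end{proof}

\begin{proposition}
\label{prdense}
In the setting of Theorem~\ref{thall}, let~$\Sigma$ be the set of real ${\tau\in\DD}$ such that $u(\tau)$ is algebraic of degree at most~$d$. If~$\Sigma$ is infinite, then it is dense in some open interval.
\end{proposition}

\begin{proof}
To a pair $(F,G)$ of monic complex polynomials attach a bipartite graph. Its vertices are the roots of~$F$ and the roots of~$G$, with multiplicities. A root~$\tau'$ of~$F$ is joined to a root~$\beta'$ of~$G$ when ${P(\tau',\beta')=0}$.

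Let ${\tau\in\Sigma}$ and ${\beta:=u(\tau)}$. Then~$\tau$ is algebraic of bounded degree. Let~$F$ and~$G$ be the minimal polynomials of~$\tau$ and~$\beta$ over the real field ${K:=\Q(\tau)\cap\Q(\beta)}$. The graph of $(F,G)$ is connected. Indeed, the component containing~$\tau$ and~$\beta$ is stable under $\Gal(\bar\Q/\Q(\tau))$ and $\Gal(\bar\Q/\Q(\beta))$, and these two groups generate $\Gal(\bar\Q/K)$. Restricting to infinitely many~$\tau$, we may fix $\deg F$ and ${e:=\deg G}$. Note that ${[K:\Q]\le d/e}$.

Let~$V$ be the set of all pairs of these degrees with connected graph. It is Zariski closed and defined over~$\Q$, since the map from roots to coefficients is finite. As~$P$ is irreducible and involves both variables, no specialization of one variable makes it vanish identically. By connectedness, one root of~$F$ therefore determines a point of~$V$ up to finitely many possibilities. In particular, ${\dim V\le1}$. The locus with at least a given number of edges is also closed, so the number of edges is locally constant on~$V$ outside a finite set.

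Our pairs give infinitely many real points of~$V$ of degree at most $d/e$. Some geometric component of~$V$ contains infinitely many of them. Its field of definition~$k$ is then real, and is contained in $\Q(y)$ for every point~$y$ of this component that is smooth on~$V$. Apply Lemma~\ref{larc} to the smooth projective model of the component. We can choose ${\tau\in\Sigma}$, with corresponding point ${y=(F,G)}$, such that:
\begin{itemize}
\item
$P_Y(\tau,\beta)\ne0$, and the number of edges is constant near~$y$;
\item
every neighborhood of~$y$ in $V(\R)$ contains an arc in which the points of degree at most $d/e$ over~$\Q$ are dense.
\end{itemize}

The roots of~$F$ and~$G$ are simple, so they vary continuously as~$y$ moves to a nearby point ${y'\in V}$. No new edge can appear, and hence none disappears. Let $\tau(y')$ and $\beta(y')$ be the roots near~$\tau$ and~$\beta$. They are still joined, and ${P_Y(\tau,\beta)\ne0}$ implies ${\beta(y')=u(\tau(y'))}$. If~$y'$ is real, so is $\tau(y')$. If, moreover, $y'$ has degree at most $d/e$, then $\beta(y')$ has degree at most~$d$, and so ${\tau(y')\in\Sigma}$. The map ${y'\mapsto\tau(y')}$ is continuous with finite fibers. It therefore sends one of our arcs onto a non-degenerate interval in which~$\Sigma$ is dense.
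\end{proof}

\begin{proof}[Proof of Theorem~\ref{thall}]
Suppose that~$\lambda$ is a Liouville number and that $u(\lambda)$ has type at most~$d$. By Lemma~\ref{ltrans} there is a sequence $(\tau_n)$ converging rapidly to~$\lambda$, with $u(\tau_n)$ of degree at most~$d$. Since ${|\tau_n-\bar\tau_n|\le2|\tau_n-\lambda|}$, inequality~\eqref{eli} shows that~$\tau_n$ is real for large~$n$. So~$\Sigma$ is infinite.

Conversely, let~$\Sigma$ be infinite, hence dense in an open interval ${I\subset\DD}$. For ${n\ge1}$, consider the set of ${\lambda\in I}$ such that ${|u(\lambda)-\beta|<e^{-n(\height(\beta)+1)}}$ for some~$\beta$ of degree at most~$d$. It is open, and it contains ${\Sigma\cap I}$. The Liouville numbers form a dense $G_\delta$-set, so by Baire's theorem one of them lies in all these sets. Its image under~$u$ has type at most~$d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coall}]
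The values of ${z+\gamma}$ on~$\R$ are the numbers~$\beta$ with ${\im\beta=\im\gamma}$. If one of them has degree less than~$m$, so do its rational translates. Theorem~\ref{thall} now gives the equivalence in the first item.

Next, let~$\gamma$ be non-real with Galois group as in~\eqref{eirr}, and let~$\beta$ be algebraic with ${\beta-\bar\beta=\gamma-\bar\gamma}$. The differences of the conjugates of~$\gamma$ span an irreducible Galois module of dimension ${m-1}$ over~$\Q$. It is generated by its non-zero element ${\beta-\bar\beta}$, so it lies in the span of the differences of the conjugates of~$\beta$. Hence ${m-1\le\deg\beta-1}$. This proves the first item, and extends the lemma of Wilms used in~\cite{BM26}.

For the second item, suppose that ${\beta=u(\tau)}$ has degree less than~$m$ for infinitely many real~$\tau$. With finitely many exceptions ${\tau\in\Q(\beta,\bar\beta)}$, so ${y:=(\tau,\beta)}$ has degree ${j\le(m-1)^2}$. By primitivity there is no field strictly between $\Q(z)$ and $\Q(z,u)$. As the genus is positive, $\Q(z,u)$ is not a constant extension of $\Q(z)$. So it is the function field of a geometrically irreducible curve over~$\Q$.

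Choose~$y$ with ${P_Y(\tau,\beta)\ne0}$ and with the first property of Lemma~\ref{larc}. There is a non-constant ${g\in\Q(z,u)}$ whose polar divisor is at most $2\dd_y$. If ${g\notin\Q(z)}$, then~$z$ and~$g$ generate the function field. Riemann's inequality \cite[Corollary~3.11.4]{St09} then gives
$$
\genus(u)\le(m-1)(2j-1)<2(m-1)^3,
$$
contrary to the hypothesis. So ${g\in\Q(z)}$, and~$\dd_y$ is the only place above its restriction to $\Q(z)$. Being unramified, it has relative degree~$m$. Thus ${m=[\Q(\tau,\beta):\Q(\tau)]\le\deg\beta}$, a contradiction. Theorem~\ref{thall} completes the proof.
\end{proof}

\end{document}
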